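\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sep}{\beta_{\mathrm{sep}}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Separating orbits in logarithmic degree]{Orbits of finite groups with small element orders are separated in logarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Emde Boas and Kruyswijk bounded the Davenport constant of a finite Abelian group $G$ of exponent $n$ by $n(1+\ln(|G|/n))$. We prove a non-Abelian analogue. For every finite group and every complex representation, the invariants of at most this degree have no common zero other than the origin, and those of less than twice this degree separate the orbits. For fixed exponent the order of magnitude is best possible. We also show that, in each representation, the separating degree lies between $m$ and $2^{19}m^5(\log_2|G|)^3$, where $m$ is the largest order of an eigenvalue. It follows that the separating Noether number of a finite group is polynomially bounded by those of its Abelian subgroups. This answers the separating version of a question of Heged\H{u}s, Mar\'oti and Pyber in characteristic zero. The classification of finite simple groups is not used.
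\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $V\neq 0$ a finite dimensional $\C G$-module. Three degrees are attached to the algebra $\C[V]^G$ of polynomial invariants. The \emph{Noether number} $\beta(G,V)$ is the least $d$ such that the invariants of degree at most $d$ generate $\C[V]^G$. The \emph{separating Noether number} $\sep(G,V)$ is the least $d$ such that they separate the $G$-orbits in $V$. Finally, $\sigma(G,V)$ is the least $d$ such that they separate $0$ from every other orbit. We write $\beta(G)$, $\sep(G)$ and $\sigma(G)$ for the maxima over all $V$. By Noether's theorem \cite{Noether},
\[
\sigma(G)\le \sep(G)\le\beta(G)\le |G|.
\]

If $G$ is Abelian, then $\beta(G)$ is the Davenport constant of $G$, see \cite{Schmid}. Put
\[
f_G(x)=x\bigl(1+\ln(|G|/x)\bigr)\qquad (1\le x\le |G|).
\]
This is an increasing function. Van Emde Boas and Kruyswijk \cite{EK} proved that $\beta(G)\le f_G(\exp(G))$ for Abelian $G$, where $\exp(G)$ is the exponent. Other proofs appear in \cite{Meshulam} and \cite{AGP}.

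The published bounds for arbitrary groups are much weaker. Cziszter and Domokos \cite{CzD} classified the groups with $\beta(G)\ge |G|/2$. Heged\H{u}s, Mar\'oti and Pyber \cite{HMP} showed that $|G|/\beta(G)$ is bounded only when $G$ has a cyclic subgroup of bounded index. Their estimates, such as $|G|^{39/40}$ for simple groups of Lie type, are fixed powers of $|G|$ at best. They expected much more, and asked \cite[Question 2]{HMP} whether
\begin{equation}\label{Q2}
\beta(G)\le\max\{\beta(A)^{100} \mid A\le G,\ A \text{ Abelian}\}.
\end{equation}

The study of $\sep(G)$ was begun by Kohls and Kraft \cite{KK}, and that of $\sigma(G)$ by Cziszter and Domokos \cite{CzD2}. There are precise results on $\sep(G)$ for Abelian groups \cite{Domokos, Huang} and for groups of order less than $32$ \cite{DS}. We are not aware of a general bound in the literature which is smaller than a power of $|G|$, even for groups of bounded exponent.

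Let $m(G,V)$ be the largest multiplicative order of an eigenvalue of an element of $G$ on $V$. It is at most the largest element order of $G$. We prove the following.

\begin{theo}\label{main}
Let $G\ne1$ be a finite group. Then
\[
\sigma(G)\le f_G(\exp(G))\qquad\text{and}\qquad \sep(G)<2f_G(\exp(G)).
\]
Moreover, for every $\C G$-module $V\ne0$ we have
\[
m(G,V)\le\sep(G,V)\le 2^{19}\,m(G,V)^5\,(\log_2|G|)^3 .
\]
\end{theo}

The bound on $\sigma(G)$ is an equality for cyclic groups. For groups of bounded exponent we get $\sep(G)=O(\log|G|)$. This cannot be improved, since $\sep(Z_p^r)\ge r+1$. The last inequality is the useful one when the exponent is far larger than the element orders, as it is for $\GL_n(q)$ with $n$ large.

Theorem \ref{main} gives \eqref{Q2} for separating invariants. It also gives \eqref{Q2} for generating invariants up to normalization.

\begin{coro}\label{abelian}
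Let $G$ be a finite group and let $a$ be the maximum of $\sep(A)$ over the Abelian subgroups $A$ of $G$. Then $a\le\sep(G)\le a^{39}$. For every $\C G$-module $V$, the algebra $\C[V]^G$ is the normalization of the subalgebra generated by the invariants of degree at most $a^{39}$.
\end{coro}

We do not prove \eqref{Q2} itself, and our methods are confined to characteristic zero.

Both results come from a geometric description of the separating degree. For an irreducible closed subvariety $Y\subseteq V$, let $G_Y$ be the group of automorphisms of $Y$ induced by the setwise stabilizer of $Y$ in $G$. Let $\deg Y$ be the degree of the projective closure of $Y$. Define
\[
\kappa(G,V)=\sup_{\dim Y\ge1}\Bigl(\frac{|G_Y|}{\deg Y}\Bigr)^{1/\dim Y}.
\]
Clearly $1\le\kappa(G,V)\le|G|$. The next theorem shows that this number determines $\sep(G,V)$ up to a logarithmic factor.

\begin{theo}\label{kappa}
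Let $G\le\GL(V)$ be finite. Put $\kappa=\kappa(G,V)$ and $b=\lfloor f_G(\kappa)\rfloor$. Then every function on a $G$-orbit in $V$ is the restriction of a polynomial of degree at most $b-1$. Furthermore
\[
\kappa\le\sigma(G,V)\le b\qquad\text{and}\qquad\kappa\le\sep(G,V)\le 2b-1 .
\]
\end{theo}

In particular, the polynomials of degree less than $b$ contain a copy of the regular representation, and the field $\C(V)^G$ is generated by polynomials of degree less than $2b$. For recent work on these two degrees see \cite{BSD, BS}.

We bound $\kappa(G,V)$ in Section \ref{subvarieties}. The bound in terms of $m(G,V)$ rests on Nabutovsky's form \cite{Nab} of the width inequalities of Gromov, Guth and Papasoglu. Theorem \ref{kappa} occupies Sections \ref{valuations} to \ref{interpolation}. It is a statement of Fujita type on $V/G$, and we follow the usual plan of isolating a log canonical center and applying Nadel vanishing. The bounds given by that plan normally grow with the dimension, which for the regular representation is $|G|$. We obtain the center by minimizing a single function on valuations, from which the dimension cancels.

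Several ingredients of this argument are borrowed. The function is modelled on the normalized volume of Li \cite{Li} and the $H$-invariant of Han and Li \cite{HL}, and the divisors are weighted versions of the basis type divisors of Fujita and Odaka \cite{FO}. Xu and Zhuang \cite{XZ} used the summation formula for multiplier ideals as a substitute for convexity. The degeneration to monomials is as in \cite{dFEM}, the passage from a general point to a special one is due to Angehrn and Siu \cite{AS}, and the counting uses Okounkov semigroups \cite{LM}. Log canonical centers were applied to invariants of finite linear groups by Cheltsov and Shramov \cite{CS}. A proof of Fujita's freeness conjecture has been announced in \cite{Fujita}. We do not use it, and we claim no priority for minimization as a way of proving freeness.

Until Section \ref{proofs} we fix a finite group $G\le\GL(V)$ and write
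\[
N=\dim V,\qquad S=\C[V],\qquad R=S^G,\qquad \kappa=\kappa(G,V),\qquad m=m(G,V).
\]
The spaces of elements of degree at most $D$ are denoted by $S_{\le D}$ and $R_{\le D}$.

\section{Invariant subvarieties}\label{subvarieties}

Let $Y\subseteq V$ be an irreducible closed subvariety of dimension $j\ge1$ and let $H$ be its stabilizer in $G$. Put $W=V\oplus\C$, with trivial action on the second summand, and let $\bar Y$ be the closure of $Y$ in $\PP(W)$. The aim of this section is to prove the following two estimates.

\begin{prop}\label{degree}
The order $|G_Y|$ divides $\exp(G)^j\deg Y$, and
\[
|G_Y|\le\bigl(320^2j^2m^5\bigr)^j\deg Y .
\]
\end{prop}

Fix an $H$-invariant Hermitian form on $W$. Let $\tilde H$ be the compact group of all maps $u=\lambda h$ with $|\lambda|=1$ and $h\in H$. Since $H$ fixes a non-zero vector, $\lambda=\lambda(u)$ is a well defined character of $\tilde H$.

The ratio of two eigenvalues of $u\in\tilde H$ is a root of unity of order at most $m^2$. So $u$ has at most one eigenvalue $e^{i\theta}$ with $|\theta|<\pi/m^2$. If it has one, we put $\theta(u)=\theta$. Then $\lambda(u)^{|H|}=e^{i|H|\theta(u)}$ and $\theta(u^{-1})=-\theta(u)$. Set $\rho_0=m^{-5/2}/10$.

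\begin{lemm}\label{additive}
Let $x\in W$ be a unit vector, and let $u_1,u_2\in\tilde H$ satisfy $|u_ix-x|\le\rho_0$. Then $\theta$ is defined at $u_1$, $u_2$ and $u_1u_2$, and $\theta(u_1u_2)=\theta(u_1)+\theta(u_2)$.
\end{lemm}

\begin{proof}
Put $u_3=u_1u_2$, $r_1=r_2=\rho_0$ and $r_3=2\rho_0$. As $|u_ix-x|\le r_i$, the unitary map $u_i$ has an eigenvalue within distance $r_i$ of $1$. Hence $\theta_i=\theta(u_i)$ is defined and $|\theta_i|\le\pi r_i/2$. The map $\gamma_i=e^{-i\theta_i}u_i$ satisfies $|\gamma_ix-x|\le2r_i$.

An eigenvalue $e^{i\varphi}\ne1$ of $\gamma_i$ has $2\pi/m^2\le|\varphi|\le\pi$, and so
\[
|\sin\varphi|=\tfrac12|\cot(\varphi/2)|\,|e^{i\varphi}-1|^2\le\frac{m^2}{2\pi}|e^{i\varphi}-1|^2 .
\]
Expanding $x$ in eigenvectors gives $|\operatorname{Im}\langle\gamma_ix,x\rangle|\le 2m^2r_i^2/\pi$.

We have $\gamma_1\gamma_2=e^{i\tau}\gamma_3$, where $\tau=\theta_3-\theta_1-\theta_2$ and $|\tau|\le2\pi\rho_0<\pi/2$. Also
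\[
\gamma_1\gamma_2-1=(\gamma_1-1)+(\gamma_2-1)+(\gamma_1-1)(\gamma_2-1),
\]
and $|\langle(\gamma_1-1)(\gamma_2-1)x,x\rangle|\le4\rho_0^2$. Since $\operatorname{Re}\langle\gamma_3x,x\rangle\ge0.9$, taking imaginary parts gives
\[
0.9\,|\sin\tau|\le\frac{12}{\pi}m^2\rho_0^2+4\rho_0^2\le 0.08\,m^{-3}.
\]
Write $u_i=\lambda(u_i)h_i$. Then $\gamma_i=\zeta_i^{-1}h_i$ for an eigenvalue $\zeta_i$ of $h_i$, and $h_3=h_1h_2$. Thus $e^{i\tau}=\zeta_3/(\zeta_1\zeta_2)$ is a root of unity of order at most $m^3$. If $\tau\ne0$, then $|\sin\tau|\ge4m^{-3}$, a contradiction.
\end{proof}

We give $Q=\bar Y/H$ the metric $\min_{u\in\tilde H}|ux-x'|$, where $x$ and $x'$ are unit vectors representing the two points. Put $\rho=\rho_0/4$.

\begin{lemm}\label{cover}
Suppose that $Q$ is covered by finitely many open sets $U_a$, each contained in an open ball of radius $\rho$. Then some $2j+1$ of these sets have a common point.
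\end{lemm}

\begin{proof}
Let $x_a$ be a unit vector representing the center of the ball containing $U_a$. For a unit vector $x$ lying over $U_a$, the set
\[
T_a(x)=\{u\in\tilde H: |ux-x_a|<\rho\}
\]
is open and non-empty. Let $\mu_{a,x}$ be the probability measure on $T_a(x)$ whose density with respect to Haar measure is proportional to $\rho-|ux-x_a|$. For $u\in T_a(x)$ put
\[
\varphi_a(x,u)=\int\theta(u_1^{-1}u)\,d\mu_{a,x}(u_1).
\]
Lemma \ref{additive} gives $\varphi_a(x,u)-\varphi_a(x,u_2)=\theta(u_2^{-1}u)$ for $u,u_2\in T_a(x)$. So, with $n=|H|$, the number
\[
g_a(x)=\lambda(u)^ne^{-in\varphi_a(x,u)}
\]
does not depend on $u$. It is continuous in $x$, and $g_a(\zeta x)=\zeta^{-n}g_a(x)$ for $|\zeta|=1$. Therefore $g_a(x)x^{\otimes n}$ is a continuous trivialization of $\mathcal O(-n)$ over the preimage $U'_a$ of $U_a$ in $\bar Y$.

Suppose that $U_a$ meets $U_{a'}$, and fix $w\in\tilde H$ with $|wx_a-x_{a'}|<2\rho$. Let $x$ lie over the intersection. If $u,u_1\in T_a(x)$ and $u',u_1'\in T_{a'}(x)$, then $u'^{-1}wu$ moves $x$ by less than $4\rho$. Two applications of Lemma \ref{additive} give
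\[
\theta(u'^{-1}wu)=\theta(u_1'^{-1}wu_1)+\theta(u_1^{-1}u)-\theta(u_1'^{-1}u').
\]
Let $\psi(x)$ be the integral of $\theta(u_1'^{-1}wu_1)$ against $\mu_{a,x}\times\mu_{a',x}$. This is a continuous real function on $U'_a\cap U'_{a'}$, and
\[
\theta(u'^{-1}wu)=\psi(x)+\varphi_a(x,u)-\varphi_{a'}(x,u').
\]
It follows that $g_a/g_{a'}=\lambda(w)^{-n}e^{in\psi}$.

So all transition functions have continuous logarithms. Hence the first Chern class of $\mathcal O(-n)|_{\bar Y}$ comes from the \v{C}ech cohomology of the cover $(U'_a)$ with integer coefficients, and so does its $j$-th power. This power is non-zero, because its degree is $(-n)^j\deg Y$. Thus there is a non-zero alternating \v{C}ech cochain of degree $2j$, which proves the lemma.
\end{proof}

The Hausdorff content $\HC_n(Q)$ of a compact metric space is the infimum of $\sum r_i^n$ over the covers of $Q$ by balls of radii $r_i$. We quote \cite[Theorem 1.4]{Nab} in terms of covers.

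\begin{theo}[Nabutovsky]\label{width}
Let $Q$ be a compact metric space and let $\rho>4n\HC_n(Q)^{1/n}$. Then $Q$ has a finite cover by open sets, each contained in an open ball of radius $\rho$, such that no $n+1$ of them have a common point.
\end{theo}

\begin{proof}[Proof of Proposition \ref{degree}]
The stabilizer in $H$ of a point of $\PP(W)$ acts trivially on the fibre of $\mathcal O(\exp(G))$ at that point. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, this bundle is the pull-back of a line bundle $\mathcal L$ on $\PP(W)/H$. The map $\bar Y\to Q$ has degree $|G_Y|$. So $\exp(G)^j\deg Y=|G_Y|\,(\mathcal L^j\cdot Q)$, which is the first claim.

Let $Y^\circ$ be the set of smooth points of $Y$ with trivial stabilizer in $G_Y$. Its Fubini--Study volume is $(\pi^j/j!)\deg Y$, and $\pi^j/j!$ is the volume of the unit ball in $\mathbb R^{2j}$. The Riemannian manifold $Y^\circ/G_Y$ maps to $Q$ without increasing distances. The rest of $Q$ is the image of a variety of smaller dimension, so it has $2j$-dimensional measure zero. By Vitali's covering theorem, $\HC_{2j}(Q)\le\deg Y/|G_Y|$. Lemma \ref{cover} and Theorem \ref{width} now give $\rho\le8j(\deg Y/|G_Y|)^{1/2j}$. This is the second claim, as $8/\rho=320m^{5/2}$.
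\end{proof}

We shall also need a lower bound for the number of invariants on $Y$ which is uniform in $Y$. Let $h_Y(D)$ be the dimension of the space of restrictions of $R_{\le D}$ to $Y$. Identify $R_{\le D}$ with the component of degree $D$ of $\C[W]^G$. Fix $q\geq1$ such that the $q$-th Veronese subalgebra of $\C[W]^G$ is generated by $R_{\le q}$.

\begin{lemm}\label{hilbert}
For all $Y$ and $D\ge0$ we have $(j!\,h_Y(D))^{1/j}\ge D/\kappa-q-q^{N+1}$.
\end{lemm}

\begin{proof}
The space $R_{\le q}$ embeds $\PP(W)/G$ in a projective space. The image $Y'$ of $\bar Y$ has degree $\delta=q^j\deg Y/|G_Y|$. So $\delta\ge\delta_0$, where $\delta_0=\lceil(q/\kappa)^j\rceil\le q^N$. Take general linear forms $\ell_0,\dots,\ell_j,\ell$ on $Y'$. Then $\ell$ has degree $\delta$ over $\C(\ell_0,\dots,\ell_j)$. Hence the monomials in these forms in which $\ell$ has exponent less than $\delta_0$ are linearly independent. For $n\ge\delta_0$ this gives $h_Y(qn)\ge\delta_0(n-\delta_0)^j/j!$. Take $n=\lfloor D/q\rfloor$. If $n<\delta_0$, there is nothing to prove.
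\end{proof}

\section{Valuations}\label{valuations}

We collect the facts on singularities which we need. Our references are \cite[Chapter 9]{Laz} for multiplier ideals $\J$ and log canonical thresholds, and \cite[Sections 3--5]{JM} for valuations.

Let $\pi:V'\to V$ be a proper birational morphism with $V'$ smooth, which is an isomorphism outside a simple normal crossing divisor $E$. Let $T$ be a component of the intersection of $h\ge0$ components $E_1,\dots,E_h$ of $E$. Positive weights $c_1,\dots,c_h$ on the local equations of the $E_i$ define a monomial valuation $\nu$ at the generic point of $T$. Such valuations are called \emph{quasi-monomial}. The \emph{center} of $\nu$ is the subvariety $\pi(T)$, and its \emph{log discrepancy} is
\[
A(\nu)=\sum_ic_i\bigl(1+\ord_{E_i}K_{V'/V}\bigr).
\]
For $h=0$ we get the trivial valuation, with center $V$.

For $z\in V$, let $\Val_z$ be the set of quasi-monomial valuations whose center contains $z$. An effective real divisor $\Delta$ is \emph{log canonical} at $z$ if $\nu(\Delta)\le A(\nu)$ for all $\nu\in\Val_z$. We use the following standard results.

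\begin{enumerate}
\item[(F1)] For $0\neq s\in S$ we have $\nu(s)\le A(\nu)\deg s$, since $\lct_z(s)\ge1/\ord_z(s)$.
\item[(F2)] The threshold $\lct_z(s_1,\dots,s_M)$ of the ideal generated by non-zero polynomials of bounded degree is lower semicontinuous in $(z,s_1,\dots,s_M)$. See \cite[Section 9.5.D]{Laz}.
\item[(F3)] For $c>0$, the ideal $\J((s_1,\dots,s_M)^c)$ is the sum of the ideals $\J(\sum\lambda_i\dv s_i)$ over all $\lambda_i\ge0$ with $\sum\lambda_i=c$. See \cite[Corollary 2]{JowM}.
\item[(F4)] Fix a log resolution of $s_1\cdots s_M$. Every $\nu\in\Val_z$ has a retraction $\nu'\in\Val_z$ which is monomial on this resolution and satisfies $\nu'(s_i)=\nu(s_i)$ and $A(\nu')\le A(\nu)$. The monomial valuations in $\Val_z$ with $A\le\alpha$ form a finite union of compact simplices, on which $A(\nu)$ and the $\nu(s_i)$ are linear. See \cite[Sections 4 and 5]{JM}.
\end{enumerate}

The next lemma allows us to take limits and sums of valuations.

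\begin{lemm}\label{limits}
Let $z\in V$, let $s_1,\dots,s_M\in S$ be non-zero, and let $\alpha,c_1,\dots,c_M\ge0$. Assume one of the following.
\begin{enumerate}
\item[(a)] There are points $z_n\to z$, polynomials $s_{i,n}\to s_i$ of bounded degree, and $\nu_n\in\Val_{z_n}$ such that $A(\nu_n)\to\alpha$ and $\nu_n(s_{i,n})\to c_i$.
\item[(b)] There are $\nu_1,\nu_2\in\Val_z$ with $\alpha=A(\nu_1)+A(\nu_2)$ and $c_i=\nu_1(s_i)+\nu_2(s_i)$.
\end{enumerate}
Then there is $\nu\in\Val_z$ with $A(\nu)\le\alpha$ and $\nu(s_i)\ge c_i$ for all $i$.
\end{lemm}

\begin{proof}
Discard the indices with $c_i=0$. If none remains, take the trivial valuation. Otherwise $\alpha>0$ by (F1). For a positive integer $p$ put $e_i=\lfloor p/c_i\rfloor+1$ and $\mathfrak a=(s_1^{e_1},\dots,s_M^{e_M})$. We claim that $\lct_z(\mathfrak a)\le\alpha/p$.

In case (a) we have $\nu_n(s_{i,n}^{e_i})\ge p$ for all $i$ and large $n$, so the claim follows from (F2). In case (b), consider $\Delta=\sum\lambda_ie_i\dv s_i$ with $\sum\lambda_i=\alpha/p$. Then $\nu_1(\Delta)+\nu_2(\Delta)>A(\nu_1)+A(\nu_2)$, so $\Delta$ is not log canonical at $z$. By (F3), the ideal $\J(\mathfrak a^{\alpha/p})$ vanishes at $z$, and the claim follows.

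A multiple of a divisorial valuation computing $\lct_z(\mathfrak a)$ therefore lies in $\Val_z$, has log discrepancy at most $\alpha$, and has value at least $p/e_i$ on $s_i$. Now let $p\to\infty$ and use (F4).
\end{proof}

A basis of a finite dimensional subspace $U\subseteq S$ is \emph{adapted} to a filtration of $U$ if each member of the filtration is spanned by a part of the basis. Any two filtrations have a common adapted basis. A valuation $\nu$ filters $U$ by the subspaces $\{\nu>x\}$. Given a positive integer $k$ and a basis $(u_i)$ adapted to $\nu$, put
\begin{equation}\label{PhiU}
\Phi(U,\nu)=\sum_ie^{-\nu(u_i)/k}=\frac1k\int_0^\infty e^{-x/k}\codim_U\{\nu>x\}\,dx .
\end{equation}
For an arbitrary basis the sum in \eqref{PhiU} is at least $\Phi(U,\nu)$.

\section{A minimization problem}\label{minimization}

Fix $v\in V$, put $b=\lfloor f_G(\kappa)\rfloor$, and choose $B$ with $f_G(\kappa)<B<b+1$. Then $B>\kappa$. The function $Bt-1-\ln t$ is increasing for $t\ge1/B$, and it exceeds $\ln|G|$ at $t=1/\kappa$. So we can fix $\tau$ with $0<\tau<1/\kappa$ such that
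\begin{equation}\label{tau}
Bt-1-\ln t\ \ge\ B\tau-1-\ln\tau\ >\ \ln|G|\qquad\text{for all }t\ge\tau .
\end{equation}

Let $k$ be a large integer. Put $L=k^{N+1}$ and $M=\dim R_{\le L}$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$, and are uniform in everything except $G$, $V$, $v$, $B$ and $\tau$.

For a quasi-monomial valuation $\nu$ and $t\ge0$, take a basis $s_1,\dots,s_M$ of $R_{\le L}$ adapted to both $\nu$ and the degree, and define
\begin{equation}\label{Phi}
\Phi(\nu,t)=\sum_ie^{-(\nu(s_i)+t\deg s_i)/k}=\sum_{D=0}^Lw_D(t)\,\Phi(R_{\le D},\nu).
\end{equation}
Here $w_D(t)=e^{-tD/k}-e^{-t(D+1)/k}$ for $D<L$, and $w_L(t)=e^{-tL/k}$. If the basis is adapted only to the degree, then the first sum in \eqref{Phi} is at least $\Phi(\nu,t)$. The constant invariant shows that $\Phi(\nu,t)\ge1$. We shall minimize
\[
F(\nu,t)=A(\nu)+(N-1+B)\,t+\ln\Phi(\nu,t).
\]

\begin{lemm}\label{lsc}
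Let $z_n\to v$, $\nu_n\in\Val_{z_n}$ and $t_n\ge0$. Then there are $\nu\in\Val_v$ and $t\ge0$ with $F(\nu,t)\le\liminf F(\nu_n,t_n)$. In particular, $F$ attains its minimum on $\Val_v\times[0,\infty)$.
\end{lemm}

\begin{proof}
We may assume that $F(\nu_n,t_n)$ converges to a finite limit. Since $\Phi\ge1$, both $A(\nu_n)$ and $t_n$ are bounded. Fix a Hermitian form on $R_{\le L}$. For each $D\le L$ choose an orthonormal basis of $R_{\le D}$ adapted to $\nu_n$. The values of $\nu_n$ on these bases are bounded by (F1). Pass to a subsequence along which the bases, these values, $A(\nu_n)$ and $t_n$ all converge. Apply Lemma \ref{limits}(a) to the union of the limit bases, and use the second expression in \eqref{Phi}.
\end{proof}

From now on $(\nu,t)$ is a point of $\Val_v\times[0,\infty)$ at which $F$ is minimal, and $Y$ is the center of $\nu$. Our goal is to show that $Y=\{v\}$ when $k$ is large.

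The valuation $\ord_v$ has log discrepancy $N$, and $\Phi(\ord_v,0)\le(1-e^{-1/k})^{-N}$. Therefore
\begin{equation}\label{upper}
F(\nu,t)\le N+N\ln k+o(1).
\end{equation}
In particular $A(\nu)$ and $t$ are $O(\ln k)$, and $\Phi(\nu,t)=O(k^N)$. The following lemma is the place where $\ln|G|$ appears and $N$ cancels.

\begin{lemm}\label{small}
If $k$ is large and $\dim Y\ge1$, then $t<\tau$.
\end{lemm}

\begin{proof}
Suppose that $t\ge\tau$. We first pass from $R$ to $S$. Choose a basis $y_1,\dots,y_{|G|}\in S$ of $\C(V)$ over $\C(V)^G$, and let $(y_i^*)$ be the dual basis for the trace form. Choose $0\ne r\in R$ and $D_0$ such that all $ry_i^*$ lie in $S_{\le D_0}$. For $u\in S_{\le D}$ we have
\[
ru=\sum_i\operatorname{Tr}(ry_i^*u)\,y_i,\qquad \operatorname{Tr}(ry_i^*u)\in R_{\le D+D_0}.
\]
If $\nu$ exceeds $x+\nu(r)$ on all these traces, then $\nu(u)>x$. So \eqref{PhiU} gives
\[
\Phi(S_{\le D},\nu)\le|G|\,e^{\nu(r)/k}\,\Phi(R_{\le D+D_0},\nu).
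\]

Let $x_1,\dots,x_N$ be affine coordinates centered at $v$, and order the monomials $x^\gamma$ by degree and then lexicographically. Choose a basis $(u_\gamma)$ of $S_{\le L-D_0}$ adapted to $\nu$ such that $u_\gamma$ has leading term $x^\gamma$. Multiply the last inequality by $w_{D+D_0}(t)$ and sum over $0\le D\le L-D_0$. As $\nu(r)+tD_0=O(\ln k)$, we get
\begin{equation}\label{RtoS}
\sum_\gamma e^{-(\nu(u_\gamma)+t|\gamma|)/k}\le(1+o(1))\,|G|\,\Phi(\nu,t).
\end{equation}

Next we degenerate to monomials. Take positive integer weights $\omega_i$ which induce the given order on the monomials of degree at most $L$. Let $\varphi_n$ be the automorphism of $V$ which multiplies $x_i$ by $n^{\omega_i}$. Then $n^{-\omega\cdot\gamma}u_\gamma\circ\varphi_n\to x^\gamma$. Define $\nu_n$ by $\nu_n(u\circ\varphi_n)=\nu(u)$. Its center $\varphi_n^{-1}(Y)$ is connected, unbounded and contains $v$. So it contains a point $z_n$ at distance $1$ from $v$. We may assume that $z_n\to z$. Lemma \ref{limits}(a) gives $\nu'\in\Val_z$ with $A(\nu')\le A(\nu)$ and $\nu'(x^\gamma)\ge\nu(u_\gamma)$ for all $\gamma$.

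Put $a_i=\nu'(x_i)$. The divisor of $x_1\cdots x_N$ is log canonical, so $\sum a_i\le A(\nu)$. Since $z\ne v$, some $a_i$ is zero. With $K=\lfloor(L-D_0)/N\rfloor$, the left side of \eqref{RtoS} is at least
\[
\prod_{i=1}^N\sum_{n=0}^Ke^{-(a_i+t)n/k}\ge(1-o(1))\prod_{i=1}^N\frac{k}{a_i+t},
\]
because $a_i+t\ge\tau$ and $K/k\to\infty$. Therefore
\[
F(\nu,t)\ge(B-1)t+\sum_{i=1}^N\bigl(a_i+t-\ln(a_i+t)\bigr)+N\ln k-\ln|G|-o(1).
\]
Every term of the sum is at least $1$, and one of them equals $t-\ln t$. Comparison with \eqref{upper} gives $Bt-1-\ln t\le\ln|G|+o(1)$. This contradicts \eqref{tau}.
\end{proof}

\begin{prop}\label{point}
If $k$ is large, then $Y=\{v\}$.
\end{prop}

\begin{proof}
Suppose that $j=\dim Y\ge1$. We shall find $\epsilon_0>0$ such that, for every $y$ in a dense open subset of $Y$, some $\nu_y\in\Val_y$ satisfies $F(\nu_y,t)\le F(\nu,t)-\epsilon_0$. Letting $y$ tend to $v$ and applying Lemma \ref{lsc} then contradicts minimality.

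Put $\lambda=t/k$. We have $\lambda<\tau/k$ by Lemma \ref{small}. For $D\le L$, Lemma \ref{hilbert} gives
\[
O(k^N)=\Phi(\nu,t)\ge e^{-\lambda D}h_Y(D)\ge e^{-\lambda D}\bigl(D/\kappa-O(1)\bigr)^j/j!\,,
\]
provided that the bracket is positive. Taking for $D$ a large constant multiple of $k^N$, we see that $1/\lambda=O(k^N)$. Since $L=k^{N+1}$ and $M\le(L+1)^N$, it follows that
\begin{equation}\label{tail}
Me^{-\lambda(L-\sqrt k)}=o(1).
\end{equation}

\emph{Initial exponents.}
Let $\nu$ be given by $\pi:V'\to V$, the stratum $T$ and the weights $c=(c_1,\dots,c_h)$, as in Section \ref{valuations}. Let $y$ be a general point of $Y$. There are $r_1,\dots,r_j\in R_{\le q}$ which vanish at $y$ and restrict to local coordinates on $Y$. There is also a point $y'\in T$ over $y$ at which $T\to Y$ is smooth and which lies on no further component of $E$. The local equations $w_1,\dots,w_h$ of the $E_i$, together with the $r_i$, extend to a coordinate system $(w,r,u)$ on $V'$ at $y'$.

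Order the monomials $w^\xi r^\alpha u^\eta$ first by $c\cdot\xi$, then by $|\alpha|$, and then lexicographically. For $0\neq s\in S$, let $\operatorname{in}(s)=(\xi,\alpha,\eta)$ be the least exponent in the Taylor series of $s$ at $y'$. Then $\operatorname{in}(ss')=\operatorname{in}(s)+\operatorname{in}(s')$ and $\nu(s)=c\cdot\xi$.

For real $D\ge0$, let $\Gamma_D$ be the set of initial exponents of the non-zero elements of $R_{\le\min(D,L)}$. Its size is the dimension of this space, and \eqref{Phi} becomes
\begin{equation}\label{integral}
\Phi(\nu,t)=\int_0^\infty\lambda e^{-\lambda D}\sum_{(\xi,\alpha,\eta)\in\Gamma_D}e^{-c\cdot\xi/k}\,dD .
\end{equation}
For $\zeta=(\xi,\eta)$ put
\[
\Gamma_D(\zeta)=\{\alpha\in\N^j:(\xi,\alpha,\eta)\in\Gamma_D\},\qquad\phi_\zeta(D)=(j!\,|\Gamma_D(\zeta)|)^{1/j}.
\]
The restriction of $s$ to $T$ is pulled back from $Y$, so it is a power series in $r$ alone. Hence $\operatorname{in}(s)=(0,\alpha,0)$ whenever $s|_Y\neq0$, and $|\Gamma_D(0)|=h_Y(D)$ for $D\le L$. The products of the $r_i$ show that $\{0,1\}^j\subseteq\Gamma_{qN}(0)$.

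\emph{Growth of the slices.}
For $D\le L-\sqrt k$ we have
\[
\Gamma_{D+\sqrt k}(\zeta)\supseteq\Gamma_D(\zeta)+\Gamma_{\sqrt k-qN}(0)+\{0,1\}^j .
\]
For finite non-empty sets $P,P'\subseteq\mathbb Z^j$, the Brunn--Minkowski inequality applied to $P+[0,1]^j$ and $P'+[0,1]^j$ gives $|P+P'+\{0,1\}^j|^{1/j}\ge|P|^{1/j}+|P'|^{1/j}$. So by Lemma \ref{hilbert} there is $\ell=\sqrt k/\kappa-O(1)$ such that $\phi_\zeta(D+\sqrt k)\ge\phi_\zeta(D)+\ell$ whenever $\phi_\zeta(D)>0$. Consequently, for all $\zeta$ and all $D\le L-\sqrt k$,
\begin{equation}\label{growth}
\phi_\zeta(D+\sqrt k)^{j+1}\ge\phi_\zeta(D)^{j+1}+(j+1)\,\ell\,\phi_\zeta(D)^j .
\end{equation}
For larger $D$ this holds without the last term. Put
\[
I_n=\sum_\zeta e^{-c\cdot\xi/k}\int_0^\infty\lambda e^{-\lambda D}\phi_\zeta(D)^n\,dD ,
\]
so that $I_j=j!\,\Phi(\nu,t)\ge1$. Integrate \eqref{growth} and sum over $\zeta$ with these weights. By \eqref{tail}, the range $D>L-\sqrt k$ contributes $o(1)$ to $I_j$. We obtain
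\[
e^{\lambda\sqrt k}I_{j+1}\ge I_{j+1}+(j+1)\,\ell\,(I_j-o(1)).
\]
Since $e^{\lambda\sqrt k}-1\le(1+o(1))\tau/\sqrt k$, this gives
\begin{equation}\label{ratio}
I_{j+1}/I_j\ge(1-o(1))\,\frac{(j+1)k}{\kappa\tau}.
\end{equation}

Put $\|\alpha\|=\min(|\alpha|,M)$. If $P\subseteq\N^j$ has $n\le M$ elements, then
\[
\frac1n\sum_{\alpha\in P}\|\alpha\|\ge\frac j{j+1}(j!\,n)^{1/j}-j .
\]
Indeed, we may assume that $P$ consists of $n$ points with $|\alpha|$ as small as possible, and then $\|\alpha\|=|\alpha|$ on $P$. The mean of $x_1+\dots+x_j$ over $P+[0,1]^j$ is at least its mean over the simplex $\{x_i\ge0,\ \sum x_i\le(j!\,n)^{1/j}\}$, which has the same volume. This gives the inequality.

Regard the terms of \eqref{integral}, divided by $\Phi(\nu,t)$, as a probability measure on the tuples $(D,\xi,\alpha,\eta)$, and write $\mathbb E$ for the expectation. Fix $\vartheta$ with $1<\vartheta<1/(\kappa\tau)$. Apply the last inequality to each slice $\Gamma_D(\zeta)$ and use \eqref{ratio}. For large $k$ we get
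\begin{equation}\label{mean}
\mathbb E\|\alpha\|\ge\frac j{j+1}\cdot\frac{I_{j+1}}{I_j}-j\ge\vartheta jk .
\end{equation}

\emph{The perturbation.}
The numbers $c\cdot\xi$ form a discrete set. So there is $\delta>0$, independent of $y$, such that $c\cdot\xi>\nu(s)$ implies $c\cdot\xi\ge\nu(s)+\delta$ for all $\xi\in\N^h$ and $0\neq s\in R_{\le L}$. Let $0<\epsilon\le\delta/M$. Let $\nu_y$ be the monomial valuation with weights $c$ on $w$, weight $\epsilon$ on each $r_i$, and weight $0$ on $u$. Its center is $\{y\}$, and $A(\nu_y)=A(\nu)+j\epsilon$. If $s\in R_{\le L}$ has initial exponent $(\xi,\alpha,\eta)$, then
\[
\nu_y(s)\ge c\cdot\xi+\epsilon\|\alpha\|.
\]
Use a basis of each $R_{\le D}$ with distinct initial exponents to bound $\Phi(R_{\le D},\nu_y)$ from above. By \eqref{mean},
\[
\Phi(\nu_y,t)\le\Phi(\nu,t)\,\mathbb E\,e^{-\epsilon\|\alpha\|/k}\le\Phi(\nu,t)\,(1-\epsilon\vartheta j+\epsilon^2M^2).
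\]
Hence $F(\nu_y,t)\le F(\nu,t)-\epsilon(\vartheta-1)j+\epsilon^2M^2$. Choosing $\epsilon$ small, independently of $y$, gives the required $\epsilon_0$.
\end{proof}

\section{Interpolation on an orbit}\label{interpolation}

We keep the notation of Section \ref{minimization}, with $k$ so large that the center of $\nu$ is $\{v\}$. Let $s_1,\dots,s_M$ be a basis of $R_{\le L}$ adapted to $\nu$ and to the degree. Define
\[
p_i=\frac{e^{-(\nu(s_i)+t\deg s_i)/k}}{\Phi(\nu,t)},\qquad\Delta=\frac1k\sum_ip_i\dv s_i .
\]
This is a $G$-invariant effective real divisor on $V$.

\begin{lemm}\label{divisor}
We have $\deg\Delta\le N-1+B$ and $\nu(\Delta)=A(\nu)$, and $\Delta$ is log canonical at $v$.
\end{lemm}

\begin{proof}
The right derivative of $F$ in $t$ is $N-1+B-\deg\Delta$, and it is non-negative by minimality. The derivative of $x\mapsto F(x\nu,t)$ at $x=1$ is $A(\nu)-\nu(\Delta)$, and it is zero.

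Let $\nu'\in\Val_v$ and $\epsilon>0$. Lemma \ref{limits}(b) gives $\nu''\in\Val_v$ with
\[
A(\nu'')\le A(\nu)+\epsilon A(\nu')\qquad\text{and}\qquad\nu''(s_i)\ge\nu(s_i)+\epsilon\nu'(s_i).
\]
As the basis is adapted to the degree, it gives an upper bound for $\Phi(\nu'',t)$. Thus
\[
0\le F(\nu'',t)-F(\nu,t)\le\epsilon A(\nu')+\ln\sum_ip_ie^{-\epsilon\nu'(s_i)/k}.
\]
Divide by $\epsilon$ and let $\epsilon\to0$. We get $\nu'(\Delta)\le A(\nu')$.
\end{proof}

\begin{prop}\label{surjective}
Every function on the orbit $X=Gv$ is the restriction of an element of $S_{\le b-1}$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $X$ in $\PP^N\supset V$. The sheaf $\mathcal I(|X|)$ is globally generated. Choose a rational $\epsilon>0$ with $B+\epsilon|X|<b+1$. Replace each $p_i$ by a slightly smaller positive rational number, and let $\Delta'$ be the closure in $\PP^N$ of the resulting divisor. Since $\nu(\mathcal I)>0$, Lemma \ref{divisor} allows us to arrange that
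\[
\nu(\Delta')+\epsilon\nu(\mathcal I)>A(\nu).
\]
So the multiplier ideal $\J=\J(\Delta'\cdot\mathcal I^\epsilon)$ vanishes at $v$. On the other hand $\Delta$ is log canonical near $v$, and $\Delta'\le x\Delta$ on $V$ for some $x<1$. So $\J$ is trivial on a punctured neighbourhood of $v$. As $\J$ is $G$-invariant, all points of $X$ are isolated points of its zero set.

We have $\deg\Delta'+\epsilon|X|<(b-1)+(N+1)$. Nadel's vanishing theorem \cite[Section 9.4]{Laz} therefore gives $H^1(\PP^N,\J(b-1))=0$. Hence $H^0(\PP^N,\mathcal O(b-1))$ maps onto the space of sections of $\mathcal O(b-1)$ over the subscheme defined by $\J$. The latter maps onto the space of functions on $X$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{kappa}]
The first statement is Proposition \ref{surjective}. For $x\in V$, let $\delta_x\in S_{\le b-1}$ be $1$ at $x$ and $0$ on the rest of $Gx$.

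Let $v\ne0$, and let $\ell$ be a linear form with $\ell(v)\neq0$. The average of $\ell\delta_v$ over $G$ has degree at most $b$, and it vanishes at $0$ but not at $v$. So $\sigma(G,V)\le b$.

Now let $X$ be an orbit and $v\notin X$. We claim that some $P\in S_{\le b}$ vanishes on $X$ but not at $v$. If $1-\sum_{x\in X}\delta_x$ does not vanish at $v$, we take this polynomial. Otherwise $\delta_x(v)\ne0$ for some $x\in X$, and we multiply $\delta_x$ by a polynomial of degree one which vanishes at $x$ but not at $v$. The average of $P\delta_v$ over $G$ separates $X$ from $Gv$. So $\sep(G,V)\le2b-1$.

It remains to show that $\kappa\le\sigma$, where $\sigma=\sigma(G,V)$. The homogeneous invariants of positive degree at most $\sigma$ have no common zero except $0$, so they define a finite morphism on $V$. Let $Y$ be irreducible of dimension $j\geq1$. Then $j$ general linear combinations of these invariants define a generically finite map $Y\to\C^j$. A general fibre has at least $|G_Y|$ points, and at most $\sigma^j\deg Y$ points by B\'ezout's theorem.
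\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $G$ by its image in $\GL(V)$ does not increase the upper bounds, and a trivial module has $\sep=m=1$. So let $1\neq G\le\GL(V)$. Proposition \ref{degree} gives $\kappa\le\exp(G)$. As $f_G$ is increasing, the first two inequalities follow from Theorem \ref{kappa}.

Let $Y$ be the line spanned by an eigenvector whose eigenvalue has order $m$. Then $|G_Y|\ge m$, so $m\le\kappa\le\sep(G,V)$.

Finally let $Y$ be any irreducible subvariety of dimension $j\ge1$. If $j\ge\ln|G|$, then $(|G_Y|/\deg Y)^{1/j}\le e$. If $j<\ln|G|$, we use Proposition \ref{degree}. Together these give $\kappa\le320^2m^5(\log_2|G|)^2$. Since $f_G(\kappa)\le\kappa(1+\ln|G|)\le2\kappa\log_2|G|$ and $4\cdot320^2<2^{19}$, Theorem \ref{kappa} gives the last inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{abelian}]
We may assume that $G\neq1$, so that $a\ge2$. The inequality $a\le\sep(G)$ is due to Kohls and Kraft \cite{KK}. A cyclic group of order $n$ has separating Noether number $n$, so all element orders of $G$ are at most $a$.

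Let $Z_p^r$ act on $\C^{r+1}$ as the group of diagonal matrices of determinant $1$ whose entries are $p$-th roots of unity. Invariant monomials of degree at most $r$ are $p$-th powers. They do not separate the distinct orbits of $(1,\dots,1)$ and $(e^{2\pi i/p},1,\dots,1)$. So $\sep(Z_p^r)\ge r+1$, and every Abelian subgroup of $G$ has rank less than $a$.

Let $P$ be a Sylow $p$-subgroup of $G$ and $A$ a maximal Abelian normal subgroup of $P$, say of order $p^s$. Then $s\le\log_2|A|\le a\log_2a\le a^2$. Also $|P|\le p^{s(s+1)/2}$ by \cite[III.7.3]{Huppert}. Hence $\log_2|P|\le s\log_2|A|\le a^4$. There are at most $a$ primes dividing $|G|$, so $\log_2|G|\le a^5$. Theorem \ref{main} now gives $\sep(G)\le2^{19}a^{20}\le a^{39}$.

Let $R'$ be the subalgebra of $\C[V]^G$ generated in degrees at most $a^{39}$. The morphism $V/G\to\operatorname{Spec}R'$ is finite because $\sigma(G,V)\le a^{39}$. It is injective, and hence birational. Since $V/G$ is normal, this morphism is the normalization.
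\end{proof}

\section{Questions}

Our results suggest three questions. A positive answer to the first would imply \eqref{Q2} in characteristic zero.

\begin{question}
Is there a constant $C$ such that $\beta(G)\le C\,\kappa\,(1+\ln|G|)$ for every finite group $G$, where $\kappa$ is the supremum of $\kappa(G,V)$ over all $V$?
\end{question}

\begin{question}
Can the exponent $5$ of $m(G,V)$ in Theorem \ref{main} be replaced by $1$?
\end{question}

\begin{question}
Does Theorem \ref{kappa} hold over algebraically closed fields of positive characteristic not dividing $|G|$?
\end{question}

\end{document}
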